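\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\D{\Delta}
\def\Sh{\mathsf S}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{The shadow amplitude and the boundary four-point function in asymptotically flat space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{Banerjee} the boundary limit of the massless Green's function $G$, given by the inverse LSZ formula, was written as an integral over shadow celestial amplitudes. That formula holds at leading order and up to contact terms, and the singularities of the shadow amplitude were left open. We solve this problem for four scalars with a general amplitude in $D=d+2\ge4$ dimensions. We find an exact expression for the fully shadowed amplitude and determine its leading singularity. When $\sum_i\D_i=2d$ it \textit{equals} the unshadowed amplitude. More generally it remains a contact term when $\sum_i\D_i-2d$ is a non-negative even integer, and for generic weights only then. In even $D$ these are the values selected by the low-energy expansion. We use this to evaluate $G$ in generic directions in closed form, to all orders in the large-radius expansion. Only the dimensions $\D=\frac d2+k$ with $k=0,1,\dots$ appear.
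\end{abstract}

\section{Introduction}

Jain et al.\ \cite{Jain} studied flat-space holography through correlation functions with all points sent to the boundary. For massless particles they found that the four-point function is analytic in generic directions. In $D=4$ it has a simple pole when the four directions lie on a circle of the celestial sphere. The celestial amplitude \cite{PS} behaves differently: it is a delta function on that locus.

Banerjee \cite{Banerjee} related the two objects. He started from the inverse LSZ formula of \cite{Jain} and obtained, schematically,
\be\label{B}
G(\{x_i\to\infty\})\sim\prod_i\int d\lambda_i\,\Gamma\Big(\frac d2-\D_i\Big)R_i^{-\D_i}\,\tilde{\mathcal A}(\{z_i,\D_i\})+\text{contact terms},\quad \D_i=\frac d2+i\lambda_i ,
\ee
where $\tilde{\mathcal A}$ is the celestial amplitude with every leg shadow transformed. He argued that $\tilde{\mathcal A}$ is not distributional, and expected it to reproduce the analytic correlator of \cite{Jain}.

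This leaves three questions. What is $\tilde{\mathcal A}$ for a general interaction? What are its singularities? What is the limit of $G$ once nothing is dropped? In this paper we answer them for the scattering of four scalars.

\subsection{Notation and Convention}

The signature is $(+-\cdots-)$ and $d=D-2\ge2$. Null momenta are $p=\omega q(w)$, with $q(w)=(1+w^2,2w,1-w^2)$ and $w\in\mathbb R^d$. The measure is $d\mu_p=\omega^{d-1}d\omega\,d^dw/(2\pi^d)$. Particles $1,2$ are incoming ($\delta_i=-1$) and $3,4$ are outgoing ($\delta_i=1$). We put
\be
s=2p_1\cdot p_2,\qquad \tau=\frac{2p_1\cdot p_3}{s}\in(0,1),\qquad h=\tau(1-\tau).
\ee
As in \cite{Banerjee}, $G$ is defined by the on-shell integral
\be\label{G}
G(x)=\int\prod_id\mu_{p_i}\,e^{-i\delta_ip_i\cdot x_i}\,\delta^D(p_1+p_2-p_3-p_4)\,M(s,\tau).
\ee

We write $\D_i=\frac d2+a_i$ and $\beta=\sum_ia_i=\sum_i\D_i-2d$. For a bounded function $m(\tau)$ define
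\be\label{A}
A_a[m](w)=\int\prod_id\omega_i\,\omega_i^{\frac d2-a_i-1}\,\delta^D(p_1+p_2-p_3-p_4)\,\delta(s-1)\,m(\tau).
\ee
Rescaling the energies shows that the celestial amplitude of dimensions $d-\D_i$ is $A_a[M_\beta]$, where
\be\label{mellin}
M_\beta(\tau)=\int_0^\infty\frac{ds}s\,s^{(d-2-\beta)/2}M(s,\tau).
\ee
The shadow transform, normalized as in \cite{DO}, is $\Sh_a=(-\partial^2/4)^a$. Its kernel is
\be
c(a)\,|w-w'|^{-d-2a},\qquad c(a)=\frac{\Gamma(\frac d2+a)}{\pi^{d/2}\Gamma(-a)} .
\ee
We set $\tilde A_a[m]=\prod_i\Sh_{a_i}^{(i)}A_a[m]$, so that $\tilde{\mathcal A}=\tilde A_a[M_\beta]$. We show below that $\tilde A_a[m]$ is a distribution, holomorphic in $a$ on the convex domain
\be
\Omega:\quad \re a_i>-\tfrac d2,\quad \vartheta_{12}+\vartheta_{34}<d,\qquad \vartheta_{ij}=\max\{-\re(a_i+a_j),\,|\re(a_i-a_j)|\}.
\ee

For four points of $\mathbb R^d$ or of Minkowski space let
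\be\label{Q}
Q_\tau(x)=\tau\,x_{14}^2x_{23}^2+(1-\tau)\,x_{13}^2x_{24}^2-\tau(1-\tau)\,x_{12}^2x_{34}^2 .
\ee
On $\mathbb R^d$ we define the cross-ratio $\chi$ by $Q_\tau(w)=w_{12}^2w_{34}^2(\tau-\chi)(\tau-\bar\chi)$. Equivalently, $\chi\bar\chi=w_{13}^2w_{24}^2/w_{12}^2w_{34}^2$ and $(1-\chi)(1-\bar\chi)=w_{14}^2w_{23}^2/w_{12}^2w_{34}^2$. The conformal map which sends $(w_1,w_2,w_3)$ to $(e,0,\infty)$, with $e$ a unit vector, sends $w_4$ to $(\re\chi)e+\vec\rho$. Here $\vec\rho\perp e$ and $\rho=|\vec\rho\,|=|\im\chi|$.

A configuration is \textit{separated} if the four points are distinct, and \textit{generic} if also $\rho\neq0$. A \textit{contact term} is a distribution which vanishes on generic configurations.

\section{Results}

\textbf{1) The shadow amplitude.} For imaginary $a_i$ and any bounded $m$,
\be\label{r1}
\boxed{\tilde A_a[m]=4^\beta\,\kappa_{a_1+a_2}\,\kappa_{a_3+a_4}\,A_{-a}[m],\qquad
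\kappa_\sigma=\prod_\pm\frac{\Gamma\big(\frac12(\ell+\frac d2+\sigma\pm i\nu)\big)}{\Gamma\big(\frac12(\ell+\frac d2-\sigma\pm i\nu)\big)}}
\ee
where $\kappa_\sigma$ multiplies the $(12)$-channel partial wave of dimension $\frac d2+i\nu$ and spin $\ell$.

Now let $a\in\Omega$ and $\beta=2k$ with $k=0,1,2,\dots$. Then at separated points
\be\label{r2}
\boxed{\tilde A_a[m]=W_0W_1\cdots W_{k-1}\,A_{(k-a_1,\,k-a_2,\,-a_3,\,-a_4)}[m]}
\ee
where $W_j=2K^{(1)}_{a_1-j}\cdot K^{(2)}_{a_2-j}$ and
\be\label{K}
K_a^\mu=-\frac14\Big[q^\mu\partial^2+2a\,\partial q^\mu\cdot\partial+\frac{a(d+2a-2)}d\,(\partial^2q^\mu)\Big].
\ee
So $\tilde A_a[m]$ is a contact term. For $\beta=0$ we have $\tilde A_a[m]=A_{-a}[m]$: the shadow amplitude is the ordinary celestial amplitude with the same dimensions.

The converse also holds. Let $m\in C_c^\infty(0,1)$ be non-zero and $\beta\notin\{0,2,4,\dots\}$. Then $\tilde A_a[m]$ is not a contact term for generic $a\in\Omega$ with this $\beta$.

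\medskip
\textbf{2) Its singularity.} Let $m$ be smooth and bounded, and let $a\in\Omega$. Shadow any subset $I$ of the legs and put $b=\sum_{i\in I}a_i$. At separated points the result is smooth unless $\chi=\tau\in(0,1)$. Near such a point it is
\be\label{r3}
\boxed{\frac{4^{b-d}\,h^{\frac d2-1+b}\,m(\tau)}{|w_{12}|^d|w_{34}|^d}\prod_{i\in I}\omega_i^{a_i}\prod_{i\notin I}\omega_i^{-a_i}\;\Big(\!-\frac{\partial_{\vec\rho}^2}4\Big)^{b}\delta^{d-1}(\vec\rho\,)+\cdots}
\ee
where the $\omega_i$ are the energies at $s=1$, given in \eqref{omega}. The dots denote a conormal distribution of one order less. The last factor is
\be
\Big(\!-\frac{\partial_{\vec\rho}^2}4\Big)^{b}\delta^{d-1}(\vec\rho\,)=\frac{\Gamma(\frac{d-1}2+b)}{\pi^{\frac{d-1}2}\Gamma(-b)}\,\rho^{\,1-d-2b},
\ee
with the usual logarithms at the poles of the numerator. For all four legs the exponent is $1-d-2\beta$, and the coefficient is proportional to $M_\beta(\tau)$.

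\medskip
\textbf{3) The limit of $G$.} Let $D$ be even. Suppose there are bounded functions $m_j$ such that for every $N$
\be\label{low}
\Big|M(s,\tau)-\sum_{j<N}s^jm_j(\tau)\Big|\le C_N\,s^N(1+s)^{L_N}.
\ee
Put $x_i=u_in+R_i\,q(z_i)$ with $n=(1,0,\dots,0)$ and $R_i=Rr_i$. Let $R\to\infty$ at fixed $u_i$, with the $z_i$ generic. Then
\be\label{r4}
\boxed{G(x)=\frac{\Gamma(\frac d2)}{2^{2d+3}\pi^{5d/2}}\sum_{j<N}(-2\partial_1\cdot\partial_2)^{j+\frac d2-1}\int_0^1d\tau\,\frac{h^{\frac d2-1}\,m_j(\tau)}{Q_\tau(x)^{d/2}}+O\big(R^{2-3d-2N}\big)}
\ee
Here $\partial_i=\partial/\partial x_i$. The error estimate holds after smearing the $r_i$ and $z_i$ with smooth functions of small compact support. No contact term is neglected in deriving \eqref{r4}.

\subsection{Boundary operators in generic directions}

Expanding \eqref{r4} gives a series of the form
\be\label{tower}
G\sim\sum_{k_i\in\{0,1,2,\dots\}}C_k(u,z)\prod_iR_i^{-\frac d2-k_i}.
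\ee
So the continuous spectrum in \eqref{B} leaves no trace in generic directions. Only the poles of $\Gamma(\frac d2-\D_i)$ survive.

In $D=4$ the leading term is a Poisson integral of the low-energy amplitude,
\be\label{poisson}
G=\frac1{2^{11}\pi^5\,R_1R_2R_3R_4\,z_{12}^2z_{34}^2}\int_0^1\frac{m_0(\tau)\,d\tau}{(\tau-\chi)(\tau-\bar\chi)}+O(R^{-5}).
\ee
As $\chi$ approaches a point $\tau\in(0,1)$ where $m_0$ is continuous, the integral behaves as $\pi m_0(\tau)/|\im\chi|$. This is the simple pole of \cite{Jain}, now for any angular dependence of $m_0$.

If $M$ also decays as a power of $s$, we show in section \ref{closed} that at generic points
\be\label{value}
\lim_{R\to\infty}R_1R_2R_3R_4\,G=\frac{1}{256\pi^4}\,\tilde{\mathcal A}\big|_{\D_i=1}.
\ee
This confirms the expectation of \cite{Banerjee}, but only through a cancellation. The non-contact part of $\tilde A_a[m]$ vanishes at $\beta=0$ by \eqref{r2}, and this zero is cancelled by the low-energy pole of $M_\beta$.

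\subsection{Comments on earlier work}

Amplitudes with one shadow were computed in \cite{Fan,Kapec}. Li \cite{Li} found the exponent in \eqref{r3} for one shadow in $d=2$. Amplitudes with four shadows were studied for particular diagrams in \cite{Chang,MST}, and \cite{Chang} found that they are not delta functions at generic weights. The operator \eqref{K} is the translation generator in the shadow basis, given for $d=2$ in \cite{Chang}.

The closest result to \eqref{r2} is that of Brown, Gowdy and Spence \cite{BGS}. They observed that the tree amplitude of $\phi^4$ theory in $D=4$ keeps its delta function under four shadows. The reason is that the shadow is a bulk inversion \cite{BGS,JPS}. Equation \eqref{r2} extends this to every amplitude, every $D$ and every even $\beta\ge0$. The case $\beta=0$ has a similar explanation, which our proof does not use: two-particle states of fixed spin form an irreducible representation of the bulk conformal group \cite{FF}.

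J{\o}rstad and Pasterski \cite{JP} traced the non-contact part of the boundary correlator to soft modes and illustrated this in $\phi^4$ theory. Equation \eqref{r4} computes this part of \eqref{G} to all orders. The integral in \eqref{r4} is a harmonic conformal four-point function, a class studied in \cite{NST}.

Our results have two limits of scope. First, they concern the on-shell integral \eqref{G}. The full time-ordered function also has off-shell terms, such as the dilogarithms in \cite{JP}, which we do not compute. Second, the hypothesis \eqref{low} covers contact interactions with any number of derivatives, but excludes massless exchange, logarithms from massless loops and resonances of zero width.

\section{Derivation}

\subsection{Kinematics}

Fix distinct points $w_1,w_2,w_3$ and put $\Pi=|w_{12}||w_{13}||w_{23}|$. At $s=1$ we have
\[
4\omega_1\omega_2w_{12}^2=4\omega_3\omega_4w_{34}^2=1,\qquad 4\omega_1\omega_3w_{13}^2=\tau,\qquad 4\omega_2\omega_3w_{23}^2=1-\tau .
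\]
The solution is
\be\label{omega}
(\omega_1,\omega_2,\omega_3)=\frac{\big(\tau w_{23}^2,\ (1-\tau)w_{13}^2,\ h\,w_{12}^2\big)}{2\sqrt h\,\Pi},\qquad \omega_4=\frac1{4\omega_3w_{34}^2}.
\ee

Integrate \eqref{A} against a function $f(w_4)$, using $\omega^{d-1}d\omega\,d^dw=2^{1-d}d^Dp\,\delta_+(p^2)$ for $p_4$. Then trade $\omega_1,\omega_2,\omega_3$ for the three products $2p_i\cdot p_j$. The logarithmic Jacobian is $\frac12$, and we get
\be\label{one}
\int d^dw_4\,f\,A_a[m]=2^{-d}\int_0^1\frac{d\tau}h\,m(\tau)\prod_{i\le3}\omega_i^{\frac d2-a_i}\;\omega_4^{-\frac d2-a_4}f(w_4(\tau)).
\ee
Here $w_4(\tau)$ is the direction of $p_4=p_1+p_2-p_3$. For any point $w$,
\[
\omega_4|w-w_4(\tau)|^2=\tfrac12\,q(w)\cdot p_4=\frac{Q_\tau(w_1,w_2,w_3,w)}{2\sqrt h\,\Pi}.
\]
Also $\omega_1\omega_2\omega_3=\sqrt h/8\Pi$. Taking $f$ to be the shadow kernel, we find for $\chi$ outside the support of $m$
\be\label{single}
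\Sh^{(4)}_{a_4}A_a[m]=\frac{c(a_4)}{4^d}\int_0^1d\tau\,m\,h^{\frac d2-1}\,(2\sqrt h\,\Pi)^{a_4}\prod_{i\le3}\omega_i^{-a_i}\;Q_\tau(w)^{-\frac d2-a_4}.
\ee

The point $w_4(\tau)$ has $\chi=\tau$. The conformal map $w_4\mapsto(\re\chi,\vec\rho\,)$ has scale factor $|w_{13}||w_{23}|/|w_{12}|w_{34}^2$, which equals $2\sqrt h\,\omega_4$ at that point. The permutations $(12)(34)$ and $(13)(24)$ leave $\chi$ unchanged, so for every leg
\be\label{grad}
|\partial\chi/\partial w_i|=2\sqrt h\,\omega_i\qquad\text{at }\chi=\tau .
\ee
Changing variables in \eqref{one} gives, at separated points,
\be\label{local}
A_a[m]=\frac{4^{-d}\,h^{\frac d2-1}m(\tau)}{|w_{12}|^d|w_{34}|^d}\prod_i\omega_i^{-a_i}\,\delta^{d-1}(\vec\rho\,),\qquad\tau=\re\chi\in(0,1).
\ee
In particular $A_a[m]$ is entire in $a$ at separated points.

\subsection{Convergence}\label{conv}

For $f_i\in C_c^\infty(\mathbb R^d)$ we define $\tilde A_a[m](f)$ by integrating $A_a[m]$ against $\prod_i\Sh_{a_i}f_i$. The function $\Sh_af$ is holomorphic in $a$ for $\re a>-\frac d2$. Using its Fourier integral at bounded $w$ and its kernel at large $w$, we get
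\be\label{bound}
|\omega^{-\D}(\Sh_af)(w)|\le C(1+|\im a|)^L\,(p^0)^{-\re\D},
\ee
locally uniformly in $\re a$.

The measure $\prod_id\mu_{p_i}\,\delta^D\,\delta(s-1)$ is the product of the invariant measure on the unit hyperboloid $P^2=1$, where $P=p_1+p_2$, and two spheres of directions in the rest frame of $P$. With $\gamma=P^0$ we have $p^0_{1,2}=\frac12(\gamma\pm\sqrt{\gamma^2-1}\cos\theta)$. At large $\gamma$ the angular integral of $(p_1^0)^{-\re\D_1}(p_2^0)^{-\re\D_2}$ is $O(\gamma^{\vartheta_{12}-d}\log\gamma)$. The three alternatives in $\vartheta_{12}$ come from generic $\theta$ and from $\theta$ near $0$ and $\pi$.

The measure on the hyperboloid grows as $\gamma^{d-1}d\gamma$, so the integral converges absolutely on $\Omega$. It is holomorphic there and polynomially bounded in $\im a$. The same holds if only some legs are shadowed.

\subsection{Four shadows on the principal series}

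Let the $a_i$ be imaginary. We first show that $A_a[m]$ is the kernel of a bounded operator from $L^2(w_3,w_4)$ to $L^2(w_1,w_2)$. Its modulus is at most $A_0[1]\sup|m|$. Integrate $A_0[1]$ against $|w_{34}|^{-d/2}=(4\omega_3\omega_4)^{d/4}$.

In the rest frame of $P$ we have $\omega_{3,4}=\frac12(\omega_1+\omega_2)(1\pm\cos\theta)$. So the integral over $p_3,p_4$ is a constant times $(\omega_1+\omega_2)^{-d/2}\int_{S^d}(\sin\theta)^{-d/2}$, which is finite. The remaining integral is
\[
\int d\omega_1d\omega_2\,(\omega_1\omega_2)^{\frac d2-1}\,\delta(4\omega_1\omega_2w_{12}^2-1)\,(\omega_1+\omega_2)^{-\frac d2}=C\,|w_{12}|^{-d/2},\qquad C<\infty .
\]
The same holds with the two pairs exchanged. Boundedness follows from Schur's test.

We now use the Plancherel theorem for two scalar principal series \cite{Dobrev}. It states that $L^2(\mathbb R^d\times\mathbb R^d)$, with weights $\frac d2-a_1$ and $\frac d2-a_2$, is a multiplicity-free direct integral of principal series representations of the conformal group, reflections included. These have dimension $\frac d2+i\nu$ with $\nu\ge0$ and spin $\ell=0,1,\dots$. The Clebsch--Gordan kernels are the conformal three-point functions.

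Put $\sigma=a_1+a_2$. There are two unitary intertwiners to the space with weights $\frac d2+a_1$ and $\frac d2+a_2$. One is $\Sh^{(1)}_{a_1}\Sh^{(2)}_{a_2}$. The other is
\[
(J_{12}F)(w_1,w_2)=|w_{12}|^{-2\sigma}F(w_2,w_1).
\]
They differ by a function of $(\nu,\ell)$. To find it, send the third point of the three-point function to infinity. The three-point function becomes $Y_\ell(w_{12})|w_{12}|^{-\ell-2\alpha}$, where $Y_\ell$ is a harmonic polynomial of degree $\ell$ and $2\alpha=\frac d2-\sigma-i\nu$. On a function of $w_{12}$ the two shadows act as $(-\partial^2/4)^\sigma$, and Bochner's formula for the Fourier transform gives
\[
\Big(\!-\frac{\partial^2}4\Big)^\sigma\frac{Y_\ell(w)}{|w|^{\ell+2\alpha}}
=\frac{\Gamma(\frac\ell2+\alpha+\sigma)\,\Gamma(\frac{d+\ell}2-\alpha)}{\Gamma(\frac\ell2+\alpha)\,\Gamma(\frac{d+\ell}2-\alpha-\sigma)}\,\frac{Y_\ell(w)}{|w|^{\ell+2\alpha+2\sigma}} .
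\]
The coefficient is $\kappa_\sigma$, a product of two of the shadow coefficients of \cite{KKS}. The map $J_{12}$ gives the same function with coefficient $(-1)^\ell$. Hence
\be
\Sh^{(1)}_{a_1}\Sh^{(2)}_{a_2}=(-1)^\ell\,\kappa_{a_1+a_2}\,J_{12},
\ee
and likewise for the pair $(34)$.

Since $A_a[m]$ is a bounded intertwiner, a function of $(\nu,\ell)$ acts on it in the same way from either pair. The signs cancel, and
\[
\tilde A_a[m]=\kappa_{a_1+a_2}\,\kappa_{a_3+a_4}\,J_{12}J_{34}A_a[m].
\]
The permutation $(12)(34)$ preserves $s$ and $\tau$, so in \eqref{A} it only exchanges $a_1\leftrightarrow a_2$ and $a_3\leftrightarrow a_4$. The prefactors in $J_{12}J_{34}$ equal $(4\omega_1\omega_2)^{a_1+a_2}(4\omega_3\omega_4)^{a_3+a_4}$ under the integral. Therefore $J_{12}J_{34}A_a[m]=4^\beta A_{-a}[m]$. This proves \eqref{r1}.

\subsection{Even values of $\beta$}

Since $\kappa_\sigma\kappa_{-\sigma}=1$, equation \eqref{r1} gives $\tilde A_a[m]=A_{-a}[m]$ for imaginary $a$ with $\beta=0$. By analyticity this holds for all complex $a$ near the origin with $\beta=0$.

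Next we note the identity
\be\label{inter}
\Sh_a\,q^\mu=K^\mu_a\,\Sh_{a-1}.
\ee
To check it, put $\D=\frac d2+a$ and apply \eqref{K} to $|w-w'|^{-2(\D-1)}$, with $q^\mu$ replaced in turn by $1$, $w^i$ and $w^2$. In each case the result is $-a(\D-1)\,q^\mu(w')\,|w-w'|^{-2\D}$. Finally $c(a)/c(a-1)=-a(\D-1)$.

Inserting $1=s=2\omega_1\omega_2\,q(w_1)\cdot q(w_2)$ in \eqref{A} gives
\[
A_a[m]=2\,q(w_1)\cdot q(w_2)\,A_{(a_1-1,a_2-1,a_3,a_4)}[m].
\]
With \eqref{inter} this becomes $\tilde A_a[m]=W_0\,\tilde A_{(a_1-1,a_2-1,a_3,a_4)}[m]$. Each step lowers $\beta$ by two.

After $k$ steps we obtain \eqref{r2} for $a$ near $(k,k,0,0)$ with $\beta=2k$. At separated points both sides are holomorphic on the convex set $\Omega\cap\{\beta=2k\}$. So \eqref{r2} holds on all of it.

\section{Singularities and contact terms}

\subsection{The leading singularity}

Let $F=\prod_{i\in I}\Sh^{(i)}_{a_i}A_a[m]$. Each shadow is a pseudodifferential operator in one variable. Their product is not one in all the variables, because its symbol is singular where one of the momenta $\xi_i$ vanishes. Conformal invariance removes this difficulty.

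The distribution $F$ is annihilated by the conformal generators. By \cite[Theorem 8.3.1]{Hormander}, every point $(w,\xi)$ of its wave front set obeys $\sum_i\xi_i\cdot X(w_i)=0$ for all conformal Killing vectors $X$. These vectors take arbitrary values at three distinct points. So at a separated configuration, if one $\xi_i$ vanishes then all do. Hence the wave front set lies in the region where every $\xi_i\ne0$.

Choose cutoffs $\zeta_i(w_i)$ with disjoint supports, equal to one near the given configuration. Insert $1=\zeta_i+(1-\zeta_i)$ in front of $A_a[m]$ for each leg. Near the configuration, a term containing $1-\zeta_i$ is smooth in $w_i$, so its wave front set lies in $\xi_i=0$.

Let $B(\xi)$ be a symbol of order zero which equals one near the wave front set of $F$ and vanishes near each plane $\xi_i=0$. Then $B$ removes all those terms. Up to a smooth function, $F$ is locally obtained from $\prod_i\zeta_i\,A_a[m]$ by the classical pseudodifferential operator with symbol
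\be
B(\xi)\prod_{i\in I}(|\xi_i|^2/4)^{a_i}.
\ee
So $F$ is smooth wherever $A_a[m]$ is.

By \eqref{local}, $A_a[m]$ is conormal to $\vec\rho=0$. A pseudodifferential operator preserves conormality and multiplies the principal symbol by its own \cite[Theorem 18.2.12]{Hormander}. By \eqref{grad}, the conormal covector $\vec y\cdot d\vec\rho$ has $|\xi_i|=2\sqrt h\,\omega_i|\vec y\,|$. The multiplier is therefore
\[
(4h)^b\prod_{i\in I}\omega_i^{2a_i}\,\big(|\vec y\,|^2/4\big)^b .
\]
Applying it to \eqref{local} gives \eqref{r3}.

\subsection{The other values of $\beta$}

We now prove the converse stated in result 1. Let $m\in C_c^\infty(0,1)$ be non-zero.

A conormal distribution supported on $\vec\rho=0$ has a symbol which is polynomial in $\vec y$. If $\beta$ is not a non-negative integer, $|\vec y\,|^{2\beta}$ is not a polynomial. So $\tilde A_a[m]$ is not a contact term.

It remains to treat $\beta=2k+1$. Take $a=(k,k,\epsilon,1-\epsilon)\in\Omega$ and differentiate at $\epsilon=0$, where all four shadows are differential operators. At generic points only the derivatives of $\Sh^{(3)}$ and $\Sh^{(4)}$ contribute. Call these contributions $E_3$ and $-E_4$. The function $c(a)$ has simple zeros at $0$ and $1$, so \eqref{single} gives, up to non-zero constants,
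\begin{align*}
E_4&\propto(\partial_1^2\partial_2^2)^k\Big[|w_{12}|^{2k+1}|w_{13}||w_{23}|\int d\tau\,m\,h^{\frac{d-1}2}Q_\tau^{-\frac d2-1}\Big],\\
E_3&\propto(\partial_1^2\partial_2^2)^k\,\partial_4^2\Big[|w_{12}|^{2k-1}|w_{14}||w_{24}|\int d\tau\,m\,h^{\frac{d-3}2}Q_\tau^{-\frac d2}\Big].
\end{align*}
For $E_3$ we used \eqref{single} with legs $3$ and $4$ exchanged.

Both functions are real analytic on the connected set of separated configurations with $\chi\notin\operatorname{supp}m$. The function $E_4$ is not identically zero, since it grows as $\rho^{-d-1-4k}$ where $m\neq0$.

Near $w_1=w_3$, with the other points apart, $Q_\tau$ is positive on the support of $m$. There $E_3$ is analytic, while $E_4$ is an odd power of $|w_{13}|$ times a non-zero analytic function. For $d\ge2$ these cannot be equal. So $E_3\neq E_4$, and $\tilde A_a[m](f)\not\equiv0$ for some $f$ supported on generic configurations. By holomorphy it is non-zero for generic $a$ with $\beta=2k+1$.

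\section{The asymptotic limit of $G$}

\subsection{The light cone}

Smear each leg of $G$ with $\int\frac{dr}r\,d^dz\,\varphi_i(r)f_i(z)$, where $\varphi_i\in C_c^\infty(0,\infty)$. The plane wave in \eqref{G} is replaced by $e^{-i\delta_iu_ip_i^0}\,\psi_i(Rp_i)$, with
\be
\psi_i(p)=\int\frac{dr}r\,d^dz\,\varphi_i(r)f_i(z)\,e^{-i\delta_i r\,q(z)\cdot p}.
\ee
Let $\hat\varphi(\D)=\int\frac{dr}r\,r^{-\D}\varphi(r)$, which decays rapidly in $\im\D$. Mellin inversion in $q(z)\cdot p=2\omega|z-w|^2$ gives
\be\label{psi}
\psi_i(p)=\pi^{\frac d2}\int\frac{d\lambda}{2\pi}\,\Gamma(-a)\,\hat\varphi_i(\D)\,(2i\delta_i\omega)^{-\D}\,(\Sh_af_i)(w),\qquad a=-\eta+i\lambda,
\ee
where $0<\eta<\frac d4$. On this contour the shadow integral converges.

Suppose that \eqref{mellin} converges absolutely at $\re\beta=-4\eta$, uniformly in $\tau$. Then by section \ref{conv} we may insert \eqref{psi} in \eqref{G} and exchange the integrals. At $u_i=0$ we obtain
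\be\label{cone}
G=\prod_i\Big[\frac1{2\pi^{d/2}}\int\frac{d\lambda_i}{2\pi}\,\Gamma\Big(\frac d2-\D_i\Big)(2i\delta_iR_i)^{-\D_i}\Big]\tilde{\mathcal A}(\{z_i,\D_i\}).
\ee
So the formula of \cite{Banerjee} is exact on the light cone, with the contours to the left of $\D_i=\frac d2$. The link between shadows and the light cone was pointed out in \cite{JPS}.

\subsection{Only low energies contribute}

At a generic configuration the four vectors $q(z_i)$ are linearly independent, since their Gram determinant is a non-zero multiple of $\rho^2$. Choose closed balls $U_i$ around the $z_i$ on which this remains true. Let $f_i$ be supported in the interior of $U_i$, and put $E=\max_ip_i^0$. We claim that, when momentum is conserved,
\be\label{decay}
\prod_i|\psi_i(p_i)|\le C_N(1+E)^{-N}\qquad\text{for every }N.
\ee

Each $\psi_i$ is bounded. If the direction of $p_i$ lies outside $U_i$, then $q(z)\cdot p_i\ge c\,p_i^0$ on the support of $f_i$. Integration by parts in $r$ then shows that $\psi_i$ decays rapidly in $p_i^0$.

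Now consider the legs whose directions lie in their own $U_i$. By linear independence, the signed sum of their momenta has size at least a fixed multiple of their largest energy. This sum is balanced by the other legs. So some leg with direction outside $U_i$ has $p_i^0\ge c'E$, and \eqref{decay} follows.

The measure $\prod_id\mu_{p_i}\delta^D$ gives the region $E\le\Lambda$ a finite volume, proportional to $\Lambda^{3d-2}$. Also $s\le4E^2$. By \eqref{decay}, applied to the momenta $Rp_i$, the remainder in \eqref{low} contributes $O(R^{2-3d-2N})$ to $G$. This holds for all $u_i$.

Let $G^\beta[m]$ denote \eqref{G} with $M=s^{(\beta+2-d)/2}m(\tau)$. The operator $-2\partial_1\cdot\partial_2$ multiplies the integrand by $s$. For even $d$ we therefore have
\be\label{red}
G=\sum_{j<N}(-2\partial_1\cdot\partial_2)^{j+\frac d2-1}\,G^0[m_j]+O(R^{2-3d-2N}).
\ee
It remains to compute $G^0[m]$.

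\subsection{The closed form}\label{closed}

Set $u_i=0$ and $R=1$. The two factors of two-body phase space supply $s^{d-2}$ near $s=0$. Together with \eqref{decay}, this shows that the smeared $G^\beta[m]$ converges absolutely and is continuous in $\beta$ for $\beta>-d$. We compute it at $\beta=-4\eta$ and let $\eta\to0$.

Insert \eqref{psi} and do all the other integrals at fixed $s$. The last integral is $\int\frac{ds}s\,s^{-i\sum\lambda_i/2}=4\pi\delta(\sum_i\lambda_i)$. This step is Fourier inversion in $\log s$, and is valid because the integrand is smooth and rapidly decreasing in $\lambda$. Thus
\be\label{Gb}
G^{\beta}[m]=\frac1{8\pi^{2d}}\int\frac{d^3\lambda}{(2\pi)^3}\prod_i\Gamma(-a_i)\,\hat\varphi_i(\D_i)\,(2i\delta_i)^{-\D_i}\;\tilde A_a[m](f),\qquad\sum_i\lambda_i=0 .
\ee

Here result 1 enters. The test function is supported on generic configurations, so $\tilde A_a[m](f)$ vanishes on the whole hyperplane $\sum_ia_i=0$. Hence
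\be\label{t}
\tilde A_a[m](f)=\Big(\sum_ia_i\Big)\,t(a),
\ee
with $t$ holomorphic and, by Cauchy's estimates, polynomially bounded.

In \eqref{Gb} we have $\sum_ia_i=-4\eta$. Write $\Gamma(-a_i)=\Gamma(1-a_i)/(\eta-i\lambda_i)$ and rescale $\lambda_i\to\eta\lambda_i$. The powers of $\eta$ cancel. What remains is a uniformly bounded function integrated against $-4\prod_i(1-i\lambda_i)^{-1}$. This weight is absolutely integrable by Young's inequality, because $(1+|\lambda|)^{-1}\in L^{4/3}$. Its integral follows from
\[
\int\frac{d^3\lambda}{(2\pi)^3}\prod_{i=1}^4\frac1{1-i\lambda_i}=\int_0^\infty dy\,e^{-4y}=\frac14 .
\]
Dominated convergence and $\prod_i(2i\delta_i)^{-d/2}=4^{-d}$ then give
\be\label{G0}
G^0[m]=-\frac{t(0)}{8\pi^{2d}\,4^d}\prod_i\hat\varphi_i\Big(\frac d2\Big).
\ee

We can compute $t(0)$ along the line $a=(0,0,0,a_4)$, where only one leg is shadowed. Equation \eqref{single}, with $c'(0)=-\Gamma(\frac d2)\pi^{-d/2}$, shows that $t(0)$ is the smearing of
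\[
-\frac{\Gamma(\frac d2)}{\pi^{d/2}\,4^d}\int_0^1d\tau\,h^{\frac d2-1}\,m(\tau)\,Q_\tau(z)^{-d/2}.
\]
The factors $\hat\varphi_i(\frac d2)$ are the smearing of $\prod_iR_i^{-d/2}$. On the light cone $x_{ij}^2=-4R_iR_jz_{ij}^2$, so $Q_\tau(x)=16R_1R_2R_3R_4\,Q_\tau(z)$. Therefore, in any $D\geq4$,
\be\label{closedform}
\boxed{G^0[m](x)=\frac{\Gamma(\frac d2)}{2^{2d+3}\pi^{5d/2}}\int_0^1d\tau\,h^{\frac d2-1}\,m(\tau)\,Q_\tau(x)^{-d/2}}
\ee

So far the points lie on the light cone. By \eqref{decay}, the left side is a smooth function of the $u_i$ with values in distributions of the $(R_i,z_i)$. Both sides are translation invariant. A small translation by $v$ changes $u_i$ by $v\cdot q(z_i)/q^0(z_i)$, and the $q(z_i)$ are linearly independent. So the translation orbits cross the surface $u_i=0$ transversally, and \eqref{closedform} holds in a neighbourhood of it.

By homogeneity this neighbourhood contains any fixed $u_i$ once $R$ is large. Substituting in \eqref{red} proves \eqref{r4}. Equation \eqref{poisson} is its leading term for $d=2$.

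To prove \eqref{value}, note that under its hypothesis $M_\beta=-2m_0/\beta$ plus a function which is regular at $\beta=0$. By \eqref{t}, the smeared $\tilde{\mathcal A}$ tends to $-2t(0)$ as $a\to0$, with $t$ evaluated for $m=m_0$. Comparison with \eqref{G0} gives \eqref{value}.

There is an independent check of the constant in \eqref{closedform}. Take $d=2$ and $m=1$, and continue to $x_1=x_2=-x_3=-x_4=iTn/2$. Then $Q_\tau=T^4$ and \eqref{closedform} gives $1/(128\pi^5T^4)$. In \eqref{G}, each two-body phase space equals $1/32\pi^3$, and the integral of $e^{-TP^0}$ over the future cone is $8\pi/T^4$. The product is again $1/(128\pi^5T^4)$.

\subsection{The spectrum}

Finally we derive \eqref{tower}. Put $X_{ij}=x_{ij}^2$ and consider the scalings $X_{ij}\to\varrho_i\varrho_jX_{ij}$. The function \eqref{closedform} has degree $-\frac d2$ in each $\varrho_i$. On functions of the $X_{ij}$,
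\[
\partial_1\cdot\partial_2=-2D\frac\partial{\partial X_{12}}+2\sum_{j\ne1,\;k\ne2}(X_{1k}+X_{2j}-X_{12}-X_{jk})\frac{\partial^2}{\partial X_{1j}\,\partial X_{2k}} .
\]
Each term lowers these degrees by non-negative integers. So each term of \eqref{r4} is a finite sum of functions of degree $-\frac d2-k_i$ in $\varrho_i$, with $k_i\in\{0,1,\dots\}$.

In retarded coordinates
\[
X_{ij}=R_iR_j\Big[-4z_{ij}^2+2u_{ij}\Big(\frac{q^0(z_i)}{R_j}-\frac{q^0(z_j)}{R_i}\Big)+\frac{u_{ij}^2}{R_iR_j}\Big].
\]
Take out the factors $R_iR_j$ by homogeneity and expand the rest in the $1/R_i$. This gives \eqref{tower}.

\end{document}
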